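\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem*{mainthm}{Theorem \ref{thm-main}}
\theoremstyle{definition}
\newtheorem{exmp}{Example}[section]
\newtheorem{algo}{Algorithm}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{An Algorithmic Framework for Speed-Robust Scheduling\\ with Ratio Below Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In speed-robust scheduling, jobs must be grouped into $m$ bags before the speeds of
$m$ machines are known. The bags are then scheduled without being opened, and the
makespan is compared with that of an optimal schedule of the individual jobs. For
jobs of arbitrary sizes the best known ratio is $2-\frac1m$~\cite{EHM}, and it has
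been open whether a constant below $2$ is possible. We give an algorithm with ratio
$\frac{11}{6}$ for every $m$. We also improve the known ratio for small jobs. When
every speed is $0$ or $1$, we improve the ratio $\frac53$ of Stein and
Zhong~\cite{SZ} to $\frac{\sqrt{17}-1}{2}<1.562$.
\end{abstract}

\section{Introduction}

Work often has to be divided before one knows who will carry it out. A computation
is cut into batches before the state of the cluster is known, and goods are put into
containers before the vehicles arrive. Once a batch is formed, it may be too costly
to take it apart. How much do we lose by making this decision early?

Stein and Zhong~\cite{SZ} formalized the question for identical machines whose
number is unknown. Eberle et al.~\cite{EHM} extended it to machines of unknown speeds
and named it \emph{speed-robust scheduling}. First the jobs are partitioned into $m$
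bags. Then an adversary reveals the speeds of the $m$ machines, and each bag is
assigned to a machine. The bags are \emph{$\rho$-robust} if, for all speeds, they can
be assigned with makespan at most $\rho$ times the optimal makespan of the individual
jobs.

Eberle et al.~\cite{EHM} proved that the Longest Processing Time (LPT) rule makes
$(2-\frac1m)$-robust bags. For infinitesimal jobs they found the optimal ratio, which
tends to $\frac{e}{e-1}\approx1.582$, and for equal jobs they obtained $1.8$.
Mina\v{r}\'ik and Sgall~\cite{MS} improved the last ratio to $1.6$ and also treated
small jobs. For arbitrary jobs, both papers leave open whether the ratio can be
bounded away from $2$.

The difficulty is that the special cases are solved in different ways. Infinitesimal
jobs are put into bags whose sizes form a geometric progression, and large jobs
cannot be cut to such sizes. The analysis for equal jobs uses that every machine
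holds an integral number of them, and this integrality is lost when the sizes differ.
In this paper we answer the question positively.

\subsection{Our results and techniques}

Our main result is the following.

\begin{mainthm}
For any set of jobs and any $m$, an $\frac{11}{6}$-robust partition into $m$ bags
exists and can be computed in polynomial time.
\end{mainthm}

The plan of the proof comes from the work of Huang and Lu~\cite{HL} on maximin share
allocation of chores. They fill bundles up to thresholds, from the largest item to
the smallest. The large items are analyzed by exchanges with an optimal partition
that the algorithm never sees, and the loss from these exchanges does not accumulate.
The small items are analyzed by volume. We are in a similar position, since our bags
have to compete with a partition of the jobs that is chosen later. We carry out the
two halves of this plan as follows.

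\emph{Large jobs.} We form bags in decreasing order of job size. Each bag is
exchanged for one or two jobs that lie on a single machine of the unknown partition.
Suitable jobs are found by counting ranks, so it does not matter which jobs were used
before. This extends the method of~\cite{MS}, where bags are paid for with unit jobs,
to jobs of different sizes.

\emph{Small jobs.} The other bags are kept in a form that passes a volume test known
from~\cite{EHM,MS}. We insert the remaining jobs one by one. The usual volume
argument allows every bag to waste as much room as the size of the job that does not
fit. We let the bags change their order after each insertion, and show that this
roughly halves the waste. The halving is what allows the ranges of the two arguments
to meet.

The second argument alone gives a result for small jobs. If no job exceeds
$q\le\frac13$ times the average load of a machine, the ratio is
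$\frac{e}{e-1}+\frac q2+\frac{q^2}2$ (Theorem~\ref{thm-small}). The previous bound,
for unbounded $m$, was $\frac{e}{e-1}+q$~\cite{MS}.

Finally we consider the original model of Stein and Zhong, in which every speed is
$0$ or $1$. They gave a $(\frac53+\epsilon)$-robust algorithm. By a separate and short
argument we obtain $\frac{\sqrt{17}-1}{2}+\epsilon$ (Theorem~\ref{thm-identical}).

\subsection{Related work}

For speeds in $\{0,1\}$, there is a lower bound of $\frac43$~\cite{SZ}. In that model
the ratio $\frac43$ is optimal for equal jobs, and $\frac{1+\sqrt2}{2}$ is optimal for
infinitesimal jobs~\cite{EHM}. Later work changed the information or the objective.
Balkanski et al.~\cite{BOSW} assume that predictions of the speeds are available.
Buchem et al.~\cite{BEK} assume that the number of machines is drawn from a known
distribution. Buchem, Megow and Weber~\cite{BMW} study the total completion time. We
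are not aware of an earlier improvement on the worst-case makespan ratios $2-\frac1m$
and $\frac53$ for arbitrary jobs.

When the speeds are known, Hochbaum and Shmoys gave a polynomial time approximation
scheme (PTAS) for the makespan, both for identical machines~\cite{HS87} and for
machines with different speeds~\cite{HS88}. These are the only external results that
we use, and they are needed only for statements about running time.

\subsection{Organization}

Section~\ref{sec-pre} fixes the notation. Section~\ref{sec-frame} develops the volume
test and shows what follows when an insertion fails. Section~\ref{sec-main} proves
the ratio $\frac{11}{6}$. Sections~\ref{sec-small} and~\ref{sec-identical} treat small
jobs and identical machines, and Section~\ref{sec-dis} lists open problems.

\section{Preliminary}\label{sec-pre}

There are $n$ jobs with sizes $p_1\ge p_2\ge\dots\ge p_n>0$. The index of a job is its
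\emph{rank}. Among jobs of equal size, the one of smaller rank counts as larger. For a
set $S$ of jobs, its size is $p(S)=\sum_{j\in S}p_j$. The total size of all jobs is
$P$.

A \emph{bagging} is a partition of the jobs into $m$ possibly empty sets, called bags.
The machines have speeds $v_1,\dots,v_m\ge0$, not all zero. The \emph{load} of a
machine is the total size assigned to it. A machine of speed $0$ must have load $0$.
The makespan is the largest ratio of load to speed over the other machines. Let
$\OPT(v)$ be the minimum makespan over all assignments of individual jobs.

\begin{definition}[Robustness]
A bagging is \emph{$\rho$-robust} if, for every speed vector $v$, its bags can be
assigned to the machines with makespan at most $\rho\cdot\OPT(v)$.
\end{definition}

The speeds can be removed from the problem.

\begin{lemma}\label{lem-reduce}
Suppose that for every partition $(M_1,\dots,M_m)$ of the jobs, the bags can be
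assigned so that each machine $h$ has load at most $\rho\cdot p(M_h)$. Then the
bagging is $\rho$-robust.
\end{lemma}
\begin{proof}
Take for $(M_1,\dots,M_m)$ an optimal schedule for the given speeds.
\end{proof}

We call $(M_1,\dots,M_m)$ the \emph{benchmark} and $\rho\cdot p(M_h)$ the
\emph{capacity} of machine $h$. The capacities add up to $P+sm$, where
$$s=(\rho-1)P/m .$$

\section{Algorithmic framework}\label{sec-frame}

We use two kinds of bags. A \emph{reserved} bag is placed by looking at the jobs of
the benchmark. The \emph{free} bags are placed afterwards, in whatever capacity
remains. This section deals with the free bags and is valid for any $\rho>1$.

\begin{definition}[Good family]
Let $\F$ be a family of disjoint bags, and let $F(b)$ be the total size of those bags
of $\F$ whose size is strictly less than $b$. The family is \emph{good} if the size
$a$ of each of its bags satisfies
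\begin{equation}\label{eq-good}
(m-1)a\le sm+F(a).
\end{equation}
The \emph{level} of $\F$ is $T=s+V/m$, where $V$ is the total size of its bags.
\end{definition}

The next lemma is the greedy assignment argument of~\cite{EHM,MS}.

\begin{lemma}\label{lem-place}
Let $\F$ be a good subfamily of a bagging. Any assignment of the other bags that
respects the capacities extends to an assignment of all bags that respects the
capacities.
\end{lemma}
\begin{proof}
Place the bags of $\F$ from the largest to the smallest. When a bag of size $a$ is
next, the unplaced bags have total size at least $a+F(a)$. So the unused capacity is
at least $sm+a+F(a)\ge ma$, and some machine has room for the bag.
\end{proof}

\begin{lemma}\label{lem-release}
Let $\F$ be good with level $T$. If a new bag of size $a\le T$ is added to $\F$, the
family remains good.
\end{lemma}
\begin{proof}
The function $F$ does not decrease, so the old bags still satisfy~\eqref{eq-good}. If
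all old bags are smaller than $a$, then $sm+F(a)=mT\ge ma$. Otherwise let $a'$ be the
least size of an old bag with $a'\ge a$. In the old family $F(a)=F(a')$, so
$(m-1)a\le(m-1)a'\le sm+F(a)$.
\end{proof}

We say that a job \emph{fits} into a good family if it can be added to one of the bags
so that the family remains good. The enlarged bag may overtake other bags in size. A
job that does not fit gives us the following structure.

\begin{lemma}\label{lem-cut}
Let $\F$ be good with level $T$, and suppose that a job of size $q>0$ does not fit.
Then there are \emph{cut points} $s\le t_1<\dots<t_r=T$ and subfamilies
$\Lo(t_1)\subseteq\dots\subseteq\Lo(t_r)=\F$ such that:
\begin{enumerate}
\item[(a)] the bags of $\Lo(t_j)$ have total size at most $m(t_j-s)$;
\item[(b)] every bag of $\F$ has size at least $t_1-q$;
\item[(c)] for $j<r$, every bag of $\F\setminus\Lo(t_j)$ has size at least
$\max\{t_j,\,t_{j+1}-q\}$.
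\end{enumerate}
\end{lemma}
\begin{proof}
Take a bag $B\in\F$ of size $a$ and add the job to it. The value $F(b)$ is unchanged
for $b\le a$, drops by $a$ for $a<b\le a+q$, and grows by $q$ for $b>a+q$. Some bag now
violates~\eqref{eq-good}, so its size $b$ must lie in $(a,a+q]$. In terms of the
original function $F$, the violation reads $(m-1)b>sm+F(b)-a$. Since $a<b$, we get
$$F(b)<m(b-s).$$
In particular $b>s$. Put $t(B)=\min\{b,T\}$. Then $p(B)\ge t(B)-q$.

Let the cut points be $T$ and all the numbers $t(B)$. Let $\Lo(T)=\F$, and for a cut
point $t<T$ let $\Lo(t)$ consist of the bags of size less than $t$. Then (a) and (b)
hold, and every bag $B$ belongs to $\Lo(t(B))$. If $B\notin\Lo(t_j)$, then
$p(B)\ge t_j$ and $t(B)\ge t_{j+1}$. This gives (c).
\end{proof}

We will turn this structure into an upper bound on the number of bags.

\begin{lemma}\label{lem-count}
Let some weighted bags be divided into classes $1,\dots,k$. Suppose that each bag of
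class $j$ has weight at least $\alpha_j$, where $0<\alpha_1\le\dots\le\alpha_k$.
Suppose also that the first $j$ classes have total weight $W_j\le m(z_j-s)$. Then, with
$z_0=s$, the number of bags is at most
$$m\sum_{j=1}^k\frac{z_j-z_{j-1}}{\alpha_j}.$$
The bound is strict if $W_k<m(z_k-s)$.
\end{lemma}
\begin{proof}
With $W_0=0$, the number of bags is at most
$$\sum_{j=1}^k\frac{W_j-W_{j-1}}{\alpha_j}
=\sum_{j<k}W_j\Big(\frac1{\alpha_j}-\frac1{\alpha_{j+1}}\Big)+\frac{W_k}{\alpha_k}.$$
All coefficients on the right are nonnegative, and the last one is positive. Replace
each $W_j$ by its upper bound.
\end{proof}

\section{Main result}\label{sec-main}

\begin{theorem}\label{thm-main}
For any set of jobs and any $m$, an $\frac{11}{6}$-robust partition into $m$ bags
exists and can be computed in polynomial time.
\end{theorem}

Throughout this section $\rho=\frac{11}{6}$, and the sizes are scaled so that
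$P=2.4\,m$. Hence
$$s=2\qquad\text{and}\qquad P=m(4.4-s).$$
All decimal constants are exact. The following example shows how large jobs should be
grouped.

\begin{exmp}
Let $4$ divide $m$, and take $3m/2$ equal jobs. The LPT rule makes $m/2$ pairs.
Consider the benchmark with $m/2+1$ jobs on one machine and one job on each of the
others. At any ratio below $2$, all pairs must go to the first machine, which forces
the ratio $2m/(m+2)$. It is better to make $m/4$ triples and leave the other jobs
alone. Every benchmark contains $m/4$ disjoint pairs of jobs, each pair on one machine,
and each pair provides enough capacity for a triple. The remaining bags have size
$1.6\le s$, so they form a good family.
\end{exmp}

Each reserved bag gets a \emph{price}, which will be paid with jobs of the benchmark.
Its \emph{threshold} is $\frac{11}{6}$ times its price. In Stage~1 below, a
\emph{single} is a job that is alone in its bag. We append dummy jobs with $p_j=0$ for
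$j>n$; they are ignored after Stage~1.

\begin{algo}\label{alg-main}\leavevmode

\noindent\textbf{Stage 1 (large jobs).} Make the jobs $1,\dots,m$ singles and set
$i=1$. While $x:=p_{m+i}>1$, let $y$ be the size of the largest single and proceed as
follows.
\begin{itemize}
\item[R1.] If $y>2$ and $x\le\frac56y$: make job $m+i$ a single. Then combine the
largest single with the largest single of size at most $\frac56y$. The price is $y$.
Increase $i$ by $1$.
\item[R2.] If $y>2$ and $x>\frac56y$: combine the two largest singles with job $m+i$,
and make job $m+i+1$ a single. The price is $2x$. Increase $i$ by $2$.
\item[R3.] If $y\le2$ and some single has size at most $\frac53x$: combine the largest
such single with jobs $m+i$ and $m+i+1$. The price is $2x$. Increase $i$ by $2$.
\item[R4.] Otherwise leave the loop.
\end{itemize}
The \emph{combined} bags made by R1--R3 are reserved. Each remaining single of size
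greater than $2$ is also reserved, with its size as its price. The other singles form
the family $\F$ of free bags.

\medskip\noindent\textbf{Stage 2 (free bags).} Take the unpacked jobs from the largest
to the smallest. Before each job, as long as some reserved bag has size at most the
current level of $\F$, make that bag free. Then, if the job fits into $\F$, add it to a
bag so that $\F$ remains good. At the first job that does not fit, go to Stage~3.

\medskip\noindent\textbf{Stage 3 (reserved bags).} Take the unpacked jobs from the
largest to the smallest. Put each one into the first reserved bag that stays within
its threshold. If there is no such bag, the algorithm fails.
\end{algo}

The proof has two parts. First we show that the reserved bags can be placed against
any benchmark. Then we show that the algorithm never fails.

\begin{lemma}\label{lem-stage}
Stage~1 is well defined and ends with $m$ bags. Moreover:
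\begin{enumerate}
\item[(a)] Every combined bag is within its threshold, and this threshold exceeds
$\frac{11}{3}$.
\item[(b)] Every combined bag, except possibly the last one made, has size at least
$3$. If a single of size $a\le\frac53$ remains at the end of Stage~1, these bags also
have size at least $2+a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each rule keeps the number of bags equal to $m$. At the start of an iteration, the
packed jobs are those of rank less than $m+i$, and their sizes are at least $x>1$. A
bag combined earlier has three jobs, or has two jobs of which one exceeds $2$. So its
size exceeds $3$. Since $P<3m$, there is at least one single. If the condition of R2
held with only one single, then $P\ge3(m-1)+y+x>3m$, which is impossible. Thus all
rules can be carried out, and the first assertion of (b) holds.

The size of a new bag is at most $y+\frac56y=\frac{11}6y$ under R1, at most
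$2y+x<\frac{17}5x<\frac{11}3x$ under R2, and at most $\frac53x+2x=\frac{11}3x$ under
R3. Every price exceeds $2$. This proves (a).

Now let job $J$, of size $a\le\frac53$, be a single at the end of Stage~1. Consider an
iteration that makes a combined bag other than the last one. At that time either $J$ is
already a single, or $J$ is unpacked and $a\le x$.
\begin{itemize}
\item Under R1 we have $\frac56y>\frac53$. Job $m+i$ is a candidate for the second job
of the bag, and so is $J$ if it is a single. Hence the second job has size at least
$a$, while the first exceeds $2$.
\item Under R2 the size is at least $y+x>2+\frac53$.
\item Under R3 we have $\frac53x>\frac53$. The chosen single has size at least $x$, and
$J$ is a candidate if it is a single. Hence the chosen single has size at least $a$.
Another iteration follows, so the other two jobs both exceed $1$.\qedhere
\end{itemize}
\end{proof}

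\begin{lemma}\label{lem-pay}
For every benchmark, the bags reserved in Stage~1 can be assigned to the machines so
that on each machine the sum of their thresholds is at most the capacity.
\end{lemma}
\begin{proof}
We first note that, until R3 is used, every single has rank at least $i$. This holds at
the start. Rule R1 removes the single of smallest rank and raises $i$ by one. Rule R2
removes the two singles of smallest rank and raises $i$ by two. The new singles have
ranks $m+i\ge i+1$ and $m+i+1\ge i+2$, respectively. Once R3 has been used, all singles
have size at most $2$. Then R1 and R2 are never used again, and no single is reserved.

We go through the bags in the order of their creation. For each bag we \emph{spend}
some jobs that have not been spent before, lie in one part $M_h$ of the benchmark, and
have total size at least the price. The bag is assigned to machine $h$. We maintain
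that exactly $i-1$ jobs are spent when the counter has value $i$.
\begin{itemize}
\item For a bag made by R1, one of the jobs $1,\dots,i$ is unspent. Its size is at
least $p_i\ge y$. We spend it.
\item For a bag made by R2 or R3, at least $m+1$ of the jobs $1,\dots,m+i$ are unspent.
Two of them lie in the same part, and their total size is at least $2p_{m+i}=2x$. We
spend both.
\end{itemize}
Finally we treat the reserved singles from the largest to the smallest. Let $i$ be the
final value of the counter. The $k$-th reserved single has rank at least $i+k-1$, and
$i+k-2$ jobs are spent before it. So one of the jobs $1,\dots,i+k-1$ is unspent, and it
pays for this single.

The prices of the bags on machine $h$ add up to at most $p(M_h)$. Multiplying by
$\frac{11}{6}$ gives the lemma.
\end{proof}

We turn to the second part. If a job is left over, Lemma~\ref{lem-cut} shows that few
free bags are small, and Lemma~\ref{lem-stage} shows that the reserved bags are large.
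Together they will imply that there are fewer than $m$ bags.

\begin{lemma}\label{lem-all}
Algorithm~\ref{alg-main} packs all jobs.
\end{lemma}
\begin{proof}
After Stage~1 the family $\F$ is good, because its bags have size at most $s$. By
Lemma~\ref{lem-release} it remains good during Stage~2. Suppose that Stage~2 ends at a
job of size $q$, and that Stage~3 fails at a job of size $q'\le q$. Let $T$ be the final
level of $\F$, so that $2\le T<4.4$. Take the cut points of Lemma~\ref{lem-cut} for the
job of size $q$. Every job packed before Stage~3 has size at least $q$.

Stage~1 ended in one of two ways.
\begin{itemize}
\item[(E1)] It ended because $x\le1$. Then $q\le1$.
\item[(E2)] It ended by R4. Then there was at least one single, and all singles had
sizes in $(\frac53x,2]$. So $q\le x<1.2$, all singles exceeded $\frac53q$, and no single
was reserved.
\end{itemize}

Give each bag a \emph{weight}, equal to its size at the moment of failure, with one
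exception: if the last combined bag is still reserved, its weight is its threshold.
That bag has no room for the job of size $q'$, so the exception adds less than $q'$.
Hence
\begin{equation}\label{eq-total}
\text{the total weight of the $m$ bags is less than } P=m(4.4-2).
\end{equation}
The bags that are still reserved have the following properties.
\begin{itemize}
\item[(W1)] Each has weight greater than $T$, since it was not made free.
\item[(W2)] Each combined bag has weight at least $3$. If Stage~1 left a single of size
$a\le\frac53$, the weight is also at least $2+a$. This follows from
Lemma~\ref{lem-stage}, using part (a) for the last combined bag.
\item[(W3)] Each bag that was reserved as a single has weight greater than
$\frac{11}6T-1$. Indeed, its price exceeds $T$, it has no room for the job of size $q'$,
and $q'\le1$ because such bags occur only under (E1).
\end{itemize}

\medskip\noindent\textbf{A low level.} Suppose that $q\le1$ and $T\le2.3$. By
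Lemma~\ref{lem-cut}(b), every free bag has size at least $1$. The free bags have total
size $m(T-2)$, and the reserved bags have total weight less than $m(4.4-T)$. So the
number of bags is less than $m$ times
$$T-2+\frac{4.4-T}{\min\{3,\frac{11}6T-1\}}.$$
This is the maximum of two convex functions of $T$. Its value is $0.9$ at $T=2$ and $1$
at $T=2.3$. Thus there are fewer than $m$ bags, a contradiction.

\medskip From now on $q>1$ or $T>2.3$. If $q>1$, no bag is of the kind in (W3). If
$T>2.3$, such bags have weight greater than $3.2$. So every reserved bag has weight at
least $3$, and by~\eqref{eq-total} there is a free bag. Let $a$ be the least size of a
free bag, and let $b$ be the least cut point. By Lemma~\ref{lem-cut}(b) we have
$2\le b\le a+q$. We define three parameters $\beta,\delta,U$ according to two cases.

\medskip\noindent\textbf{Case 1: $a<\frac53q$.} The smallest free bag contains only one
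job, so it is a single left by Stage~1. This rules out (E2). Hence $q\le1$ and
$a<\frac53$, so $b\le a+1<\frac83$. By (W2), reserved combined bags have weight at least
$2+a\ge b+1$. Put
$$\beta=b-1,\qquad\delta=1,\qquad U=\min\{b+1,\,3.2\}.$$

\noindent\textbf{Case 2: $a\ge\frac53q$.} Then $b\le a+q\le\frac85a$. Put
$$\beta=\tfrac58b,\qquad\delta=1.2,\qquad U=3.$$

In both cases $q\le\delta$, every free bag has size at least $\beta$, and every
reserved bag has weight at least $U$. Also $0<\beta\le b$. Define
\begin{align*}
N(c)&=\frac{b-2}{\beta}+\frac{c-b}{b},\\
g(c)&=N(c)+\frac{4.4-c}{c},\\
H(c)&=N(c)+\frac{\delta}{c}+\frac{4.4-c-\delta}{c+\delta}.
\end{align*}

\begin{claim}\label{claim-num}
Suppose that $b\le3.2$. In both cases, $g(c)\le1$ for $\max\{b,U\}\le c\le3.2$, and
$H(c)\le1$ for $b\le c\le3.2$.
\end{claim}
The claim is a short calculation, given in Appendix~\ref{apd-claim}.

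We now apply Lemma~\ref{lem-count} to all $m$ bags, always with $z_k=4.4$.
By~\eqref{eq-total} its bound is strict. So we have a contradiction as soon as the sum
in that lemma is at most $1$. The bounds on the $W_j$ come from Lemma~\ref{lem-cut}(a).
By Lemma~\ref{lem-cut}(c) and (W1), every bag outside $\Lo(t)$ has weight at least $t$,
for each cut point $t$.

First suppose that $b>3.2$, which can happen only in Case~2. Use two classes: $\Lo(b)$
and all other bags. The sum is $g(b)=0.6+1.2/b<1$.

Now suppose that $b\le3.2$, and let $c$ be the largest cut point with $c\le3.2$.
\begin{itemize}
\item Suppose that $c=T$. Put $c'=\max\{c,U\}$. Use the classes $\Lo(b)$,
$\Lo(c)\setminus\Lo(b)$ and the reserved bags, with lower bounds $\beta\le b\le c'$. The
sum is
$$N(c)+\frac{c'-c}{c'}+\frac{4.4-c'}{c'}\le g(c')\le1 .$$

\item Suppose that $c<T$. Let $d$ be the next cut point, so that $3.2<d<4.4$. Use the
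classes $\Lo(b)$, $\Lo(c)\setminus\Lo(b)$, $\Lo(d)\setminus\Lo(c)$ and all other bags,
with lower bounds $\beta\le b\le\max\{c,d-\delta\}\le d$. The sum is $\phi(d)$, where
$$\phi(z)=N(c)+\frac{z-c}{\max\{c,z-\delta\}}+\frac{4.4-z}{z}.$$
On $[c,c+\delta]$ the function $\phi$ is convex. On $[c+\delta,4.4]$ it is
nonincreasing, because there
$$\phi'(z)=\frac{c-\delta}{(z-\delta)^2}-\frac{4.4}{z^2}
\le\frac{z-2\delta}{(z-\delta)^2}-\frac1z\le0 .$$
Hence $\phi(d)\le\max\{\phi(3.2),\phi(c+\delta)\}$. Since $c\ge b$, we have
$\phi(3.2)\le g(3.2)\le1$. Also $\phi(c+\delta)=H(c)\le1$.
\end{itemize}
Every case gives a contradiction, so the algorithm does not fail.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Lemma~\ref{lem-all}, Algorithm~\ref{alg-main} returns a bagging. Its reserved bags
are within their thresholds, and its free bags form a good family. Given a benchmark,
we place the bags that are still reserved by Lemma~\ref{lem-pay}, and then the free
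bags by Lemma~\ref{lem-place}. By Lemma~\ref{lem-reduce}, the bagging is
$\frac{11}{6}$-robust.

We may assume that $n>m$. If the free bags are kept sorted, testing one job in one bag
takes $O(m)$ time. So the algorithm uses $O(n\log n+nm^2)$ arithmetic operations.
\end{proof}

\noindent\textbf{Remark.} The proof converts any schedule of the jobs, in polynomial
time, into a schedule of the bags in which the load of every machine grows by a factor
of at most $\frac{11}{6}$. Starting from the PTAS of~\cite{HS88}, we therefore find an
assignment of the bags with makespan at most $(\frac{11}{6}+\epsilon)\OPT(v)$ in
polynomial time, for any fixed $\epsilon>0$. The same bags also achieve the ratio
$\frac{11}{6}$ for every monotone norm of the machine completion times.

\section{A better ratio for small jobs}\label{sec-small}

When all jobs are small, no bag has to be reserved.

\begin{theorem}\label{thm-small}
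Let $0<q\le\frac13$, and suppose that every job has size at most $qP/m$. Then a
$\big(\frac{e}{e-1}+\frac q2+\frac{q^2}{2}\big)$-robust bagging can be computed in
polynomial time.
\end{theorem}
\begin{proof}
Scale so that $P=m$. Let $\rho$ be the stated ratio, so that $s=\rho-1$, and put
$\sigma=s-\frac q2=\frac1{e-1}+\frac{q^2}2$. Start with $m$ empty free bags and insert
the jobs one by one, keeping the family good. By Lemmas~\ref{lem-reduce}
and~\ref{lem-place}, it is enough to show that every job fits.

Suppose that some job does not fit. Lemma~\ref{lem-cut} gives cut points
$s\le t_1<\dots<t_r<s+1$. With $t_0=s$, Lemma~\ref{lem-count} gives
\begin{equation}\label{eq-small}
1\le\frac{t_1-t_0}{t_1-q}+\sum_{j=2}^r\frac{t_j-t_{j-1}}{\max\{t_{j-1},\,t_j-q\}} .
\end{equation}
By convexity, for every $j\ge1$ we have
$$\frac{t_j-t_{j-1}}{(t_{j-1}+t_j-q)/2}\le\int_{t_{j-1}}^{t_j}\frac{dz}{z-q/2}.$$
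For $j\ge2$, the $j$-th term of~\eqref{eq-small} is at most the left side of this
inequality. For $j=1$, write $d=t_1-s$. The first term exceeds the left side by
$$\frac{d}{\sigma+d-q/2}-\frac{d}{\sigma+d/2}
=\frac{d(q-d)/2}{(\sigma+d-q/2)(\sigma+d/2)}
\le\frac{q^2}{8\sigma(\sigma-q/2)}\le\frac{q^2}{2\sigma(\sigma+1)}.$$
The last step uses $3\sigma>\frac53\ge1+2q$. So the right side of~\eqref{eq-small} is
strictly less than
$$\ln\Big(1+\frac1\sigma\Big)+\frac{q^2}{2\sigma(\sigma+1)}
=1-\int_{1/(e-1)}^{\sigma}\frac{dz}{z(z+1)}+\frac{q^2}{2\sigma(\sigma+1)}\le1 .$$
This is a contradiction.
\end{proof}

\section{An unknown number of identical machines}\label{sec-identical}

In the model of Stein and Zhong~\cite{SZ}, the adversary only chooses a number $k\le m$
of identical machines. Let $\OPT_k$ be the optimal makespan of the jobs on $k$ machines.
The unused capacity is now spread over $k$ machines instead of $m$, and a different
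construction takes advantage of this. Put
$$\lambda=\frac{\sqrt{17}-1}{2},\qquad\text{so that}\qquad
\lambda(1+\lambda)=4\quad\text{and}\quad1.56<\lambda<1.562 .$$

\begin{theorem}\label{thm-identical}
There is a bagging whose bags can be scheduled on $k$ identical machines with makespan
at most $\lambda\cdot\OPT_k$, for every $k\le m$. For any fixed $\epsilon>0$, a bagging
and schedules with ratio $\lambda+\epsilon$ can be computed in polynomial time.
\end{theorem}
\begin{proof}
For each $k\le m$, fix a schedule of the jobs on $k$ machines and let $C_k$ be its
makespan. We construct bags that can be scheduled on $k$ machines with makespan at most
$\lambda\max\{C_k,C_m\}$, for every $k$. Since $\OPT_m\le\OPT_k$, optimal schedules give
the first statement, and the PTAS of~\cite{HS87} gives the second. Scale so that
$C_m=1$. Then $P\le m$, and every job has size at most $1$.

\medskip\noindent\textbf{The bags.} Take the least $k$ with $C_k\le\lambda$, and call the
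parts of that schedule \emph{groups}. While two groups have total size at most
$\lambda$, merge them. Let $r$ be the final number of groups. Every group has size at
most $\lambda$, any two groups together exceed $\lambda$, and $C_k>\lambda$ for all
$k<r$.

Split each of the $\min\{r,m-r\}$ largest groups into two bags of size at most
$\frac23\lambda$, one of which may be empty. To do so, move its jobs into the first bag
in decreasing order, until that bag has size at least $\frac13\lambda$ or the jobs run
out. The first bag is then a single job, of size at most $1<\frac23\lambda$, or it has
size less than $\frac23\lambda$. The rest has size at most $\frac23\lambda$. Every other
group becomes one bag. There are at most $m$ bags.

\medskip\noindent\textbf{The schedules.} If $k\ge r$, put each group on its own machine.
The makespan is at most $\lambda=\lambda C_m$.

Let $k<r$ and $C=C_k$. Then $C>\lambda$ and $P\le kC$. Place the bags from the largest
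to the smallest, each on any machine whose load stays at most $\lambda C$. Suppose that
a bag $X$ of size $x$ cannot be placed. Then every machine has load greater than
$\lambda C-x>0$. Since $P\le kC$, this gives
$$x>(\lambda-1)C>C/2>\lambda/2 .$$
In particular, each group contains at most one bag of size at least $x$.

A machine with two or more bags has load greater than $C$. So some machine has exactly
one bag. Call such a bag \emph{lone}. A lone bag has size at least
$$A:=\max\{x,\lambda C-x\}\ge\lambda C/2>\tfrac23\lambda ,$$
so it is an unsplit group. It follows that exactly $m-r$ groups were split, that there
are exactly $m$ bags, and that every split group has size at least $A$.

Let $\mu=\lambda$ if $x>\frac23\lambda$, and $\mu=\frac12$ otherwise. Give a group $G$
the \emph{score} $(1+\mu)p(G)-\mu$ if it is unsplit, and $(1+\mu)p(G)-2\mu$ if it is
split. The scores add up to
\begin{equation}\label{eq-score}
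(1+\mu)P-\mu m\le P\le kC .
\end{equation}
We show the following.
\begin{enumerate}
\item[(i)] A group that is a lone bag has score greater than $C$.
\item[(ii)] A group that contains a bag of size at least $x$ has score at least $C/2$.
\item[(iii)] The groups that contain no placed bag have nonnegative total score.
\end{enumerate}

Suppose that $x>\frac23\lambda$. Then $(1+\mu)A\ge2C$. So a lone bag has score at least
$2C-\lambda>C$, and a split group has score at least $2C-2\lambda>0$. A group as in (ii)
is unsplit and has size at least $x>1$, so its score is at least $x>C/2$.

Suppose that $x\le\frac23\lambda$. Then $x<\frac23C$, and so
$(1+\mu)A\ge\frac32(\lambda-\frac23)C>1.34\,C$. Also $\mu=\frac12<0.325\,C$. So a lone
bag has score greater than $1.015\,C$, and a split group has score greater than
$0.69\,C$. An unsplit group of size at least $x$ has score greater than
$\frac32\cdot0.56\,C-0.325\,C=0.515\,C$.

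This proves (i) and (ii), and shows that all split groups have positive score. For both
values of $\mu$ we have $(1+\mu)\lambda/2>\mu$. So a group $Y$ of negative score is
unsplit and has size less than $\lambda/2$, and there is at most one such group. The
group of $X$ is different from $Y$ and contains no placed bag. If $\mu=\lambda$, both
groups are unsplit, and their scores add up to more than
$(1+\lambda)\lambda-2\lambda>0$. If $\mu=\frac12$, their scores add up to at least
$C/2-\frac12>0$. This proves (iii).

Different placed bags belong to different groups. By (i) and (ii), the groups of the
bags on each machine have total score at least $C$, and more than $C$ if the machine has
a lone bag. With (iii), the total score exceeds $kC$. This
contradicts~\eqref{eq-score}, so all bags are placed.
\end{proof}

\section{Discussion}\label{sec-dis}

Theorem~\ref{thm-main} shows that the ratio for arbitrary jobs and speeds is bounded
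away from $2$. It improves on $2-\frac1m$ for every $m\ge7$. We have not determined the
optimal constant, which lies between $\frac{e}{e-1}$ and $\frac{11}{6}$. The
inequalities in Claim~\ref{claim-num} leave almost no room, so a substantially better
ratio seems to need more than a change of parameters. Two natural additions are to pay
for a bag with three or more jobs, and to let Stage~2 exchange jobs between bags. It
would also be interesting to know whether arbitrary jobs are strictly harder than equal
jobs, for which $1.6$ is achievable~\cite{MS}.

For identical machines the optimal ratio now lies between $\frac43$ and
$\frac{\sqrt{17}-1}{2}$. The upper bound is less than $\frac{e}{e-1}$. So arbitrary jobs
with speeds in $\{0,1\}$ admit a better worst-case ratio than infinitesimal jobs with
arbitrary speeds. The proof of Theorem~\ref{thm-identical} uses little about the given
schedules beyond their total size, and counting large jobs as in
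Section~\ref{sec-main} may improve it.

\appendix
\section{Proof of Claim~\ref{claim-num}}\label{apd-claim}

Recall that $2\le b\le3.2$. For fixed $b$, the function $N$ is linear in $c$, so $g$ and
$H$ are convex in $c$.

\medskip\noindent\textbf{Case 1.} Here $\beta=b-1$ and $\delta=1$, so
$$N(c)=\frac cb-\frac1{b-1}.$$
Since $U$ equals $b+1$ or $3.2$, by convexity it is enough to bound $g(b+1)$, $g(3.2)$,
$H(b)$ and $H(3.2)$.

The inequality $N(3.2)\le\frac58$ is equivalent to $25b^2-113b+128\ge0$. This holds
because the discriminant is $12769-12800<0$. Therefore
$$g(3.2)\le\frac58+\frac38=1\qquad\text{and}\qquad
H(3.2)\le\frac58+\frac5{16}+\frac1{21}<1 .$$
Next,
$$g(b+1)=H(b)=\frac{4.4}{b+1}-\frac1{b(b-1)}.$$
This is at most $1$ if and only if $b^3-4.4b^2+4.4b+1\ge0$. Write $b=2.3+w$ with
$w\ge-0.3$. The cubic becomes
$$0.011+0.03w+(2.5+w)w^2\ge0.011+0.03w+2w^2 ,$$
and the right side is positive because $0.03^2<4\cdot2\cdot0.011$.

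\medskip\noindent\textbf{Case 2.} Here $\beta=\frac58b$, $\delta=1.2$ and $U=3$. For
$b\le c\le3.2$ we have
$$N(c)=0.6-\frac{3.2-c}{b}\le0.6-\frac{3.2-c}{c}=1.6-\frac{3.2}{c}.$$
Hence $g(c)\le0.6+1.2/c$, which is at most $1$ for $c\ge3$. Moreover,
$$H(c)\le0.6-\frac2c+\frac{4.4}{c+1.2}
=1-\frac{0.4\big((c-2.4)^2+0.24\big)}{c\,(c+1.2)}<1 .$$
This completes the proof. \qed

\end{document}
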